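\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Finite temperature correlation functions of the quantum Ising model: convergence of the virial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the thermal order and disorder correlation functions through two temperature independent unitary operators. This proves that the virial expansions of their sum and difference converge at every temperature and every nonzero real separation. All virial coefficients are evaluated up to a uniform logarithmic remainder. The results extend to the Ising field theory, including the interior of the light cone.
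\end{abstract}

\maketitle

Real time correlation functions of gapped integrable models at $T>0$ are usually expanded in the density of thermal particles, which is governed by $q=e^{-M/T}$, where $M$ is the gap. If the operator is nonlocal with respect to these particles, the terms grow with distance and time and must be resummed. For the quantum Ising model the leading singularities sum up \cite{akt} to the semiclassical formula of Sachdev and Young \cite{sy}. Reyes and Tsvelik \cite{rt} proposed to expand the logarithm of the correlation function instead. They evaluated the first cumulant of this virial expansion and argued that the others do not grow with time. Low orders have since been studied with various regularizations \cite{ek}. Granet, Fagotti and Essler \cite{gfe} worked out the second order in density and, by an approximate resummation, found the decay exponent at all $T$. Ballistic fluctuation theory predicts the same exponent \cite{bft}. These calculations come without error bounds, and we know of no proof that the expansion converges at long times, however low the temperature. In the continuum there is a further obstacle: the exact thermal formfactor series \cite{doyon,ck} diverges term by term inside the light cone, where it has been evaluated by numerical extrapolation from complex coordinates \cite{ck}.

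In this paper we expand the sum and the difference of the order and disorder correlation functions. For each of them we obtain an exact formula, Eq.~(\ref{rep}), in which the thermal factor is built from the Fermi distribution and a unitary operator. We deduce that the virial series (\ref{series}) converges at every temperature, and we evaluate all its coefficients, Eq.~(\ref{coef}), with an error bound that is uniform across the light cone and in the scaling limit. We then prove that the formula passes to the field theory, time-like separations included.

We normalize the Hamiltonian and the fermion spectrum as
\begin{equation}
H=-\tfrac12\sum_n\left(J\s^z_n\s^z_{n+1}+h\s^x_n\right),\qquad
\epsilon(p)=\sqrt{(J-h)^2+4Jh\sin^2(p/2)},
\end{equation}
and take $0<h<J$. We put $M=J-h$, $k=h/J$, $\xi=(1-k^2)^{1/4}$, $v=d\epsilon/dp$ and $\beta=1/T$. Let $\la\s\s\ra=\la\s^z_x(t)\s^z_0(0)\ra$ in the infinite chain. By duality, the disorder correlation function $\la\mu\mu\ra$ is the same quantity with $J$ and $h$ interchanged, so both phases are covered. Throughout, $x$ is an integer, $t$ is real and $(x,t)\ne(0,0)$. We shall use the notation
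\begin{equation}
W_\lambda=\la\s\s\ra+\lambda\la\mu\mu\ra\quad(\lambda=\pm1),\qquad
U=e^{i(xp-t\epsilon)},\qquad \nu=e^{-\beta\epsilon}.
\end{equation}

Our starting point is the formula for the formfactors on a ring of $L$ sites, conjectured by Bugrij and Lisovyy and proved in \cite{ff}. Eigenstates are labeled by sets of momenta taken from one of two interlacing lattices, $e^{ipL}=-1$ (NS) or $e^{ipL}=1$ (R). NS states have an even number of particles. R states have an even number in the ordered chain and an odd number in the dual chain. The spin connects opposite sectors, with
\begin{equation}
|\la Q|\s^z_0|Q'\ra|^2=\xi'\xi_L\,(Jh)^{(|Q|-|Q'|)^2/2}
\prod_{p}\frac{e^{\pm\eta_p}}{L\epsilon(p)}
\prod_{\{p,p'\}}\left[\frac{2\sin\frac12(p-p')}{\epsilon(p)+\epsilon(p')}\right]^{\pm2}.
\label{ff}
\end{equation}
The products run over the elements and the pairs of $Q\cup Q'$. The last exponent is $+2$ for a pair from one sector and $-2$ for a mixed pair. Here $\xi'=\xi$ in the ordered chain and $\xi'=\xi k^{-1/2}$ in the dual chain. The quantities $\xi_L-1$, $\eta_p$ and the difference of the two vacuum energies are $O(e^{-cL})$, uniformly in $p$.

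To sum (\ref{ff}) we use elliptic functions of modulus $k$ and quarter periods $K,K'$, as in \cite{il}. Let $du=J\,dp/2\epsilon$ with $u(0)=0$, so that $u$ has period $2K$. Then $p=\mathrm{am}\,2u-\arcsin(k\sn2u)$ and $\epsilon=J(\dn2u-k\cn2u)$. With $u_\pm=u\pm u'$, the addition theorems give
\begin{equation}
\frac{\epsilon+\epsilon'}{2J}=\frac{\dn u_+\dn u_--k\cn u_+\cn u_-}{1-k^2\sn^2u_+\sn^2u_-},\qquad
\sin\frac{p-p'}2=\frac{\epsilon+\epsilon'}{2J}\,\sn u_-.
\label{sn}
\end{equation}
We also need a special case of the Frobenius determinant \cite{frob},
\begin{equation}
\det[\dn(u_i-u_j)]_{i,j=1}^m=k^{\lfloor m/2\rfloor}\prod_{i<j}k\sn^2(u_i-u_j).
\label{frob}
\end{equation}
Indeed, the left side is elliptic in $u_1$, with double zeros at $u_j$ and at most double poles at $u_j+iK'$. The leading coefficient at a pole reduces $m$ by two and fixes the constant.

Now shift $u$ by $iK'$ for the particles in $Q$. Since $\sn(u+iK')=1/(k\sn u)$, all pairs in (\ref{ff}) take the same form, and the powers of $Jh$ add up to $m/2$, where $m=|Q|+|Q'|$. The factor $k^{m/2-\lfloor m/2\rfloor}$ converts $\xi'$ into $\xi$. Hence, in both chains,
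\begin{equation}
|\la Q|\s^z_0|Q'\ra|^2=\xi\xi_L\prod_p\frac{Je^{\pm\eta_p}}{L\epsilon(p)}\;\det[\dn(u_i-u_j)].
\label{minor}
\end{equation}

The matrix in (\ref{minor}) discretizes two simple operators. Introduce the rapidity $\theta=\pi u/K'$, which lives on a circle $[-\ell/2,\ell/2]$ of length $\ell=2\pi K/K'$, and put
\begin{equation}
A=\frac1{\cosh\pi\hat s},\qquad B=\tanh\pi\hat s,\qquad \hat s=-i\partial_\theta,\qquad A^2+B^2=1 .
\end{equation}
The Fourier series of $\dn$ and $\cs$ show that the kernels of $A$ and $B$ with respect to $du/\pi$ are $\dn(u-u')$ and the principal value of $i\cs(u-u')$. With respect to $d\theta$ they are, by Poisson summation, the $\ell$-periodizations of $1/[2\pi\cosh(\theta/2)]$ and $i/[2\pi\sinh(\theta/2)]$. Since $du/\pi=(J/\epsilon)dp/2\pi$, the factors $J/L\epsilon$ are the weights of a Riemann sum. We mark the resulting matrices by a subscript $L$.

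Give the thermal state $Q$ the weight $\prod\lambda z\nu U^{-1}$ and the intermediate state $Q'$ the weight $\prod\lambda U$. The parameter $z$ counts thermal particles, and its physical value is 1. The sum of (\ref{minor}) over all $Q,Q'$, regardless of parity, is a sum of principal minors. Using $\dn(u\pm iK')=\mp i\cs u$, and omitting $\xi\xi_L$ and $e^{\pm\eta}$, we find that it equals
\begin{equation}
\det\begin{pmatrix}1+\lambda UA_L&\lambda UB_L\\-\lambda z\nu U^{-1}B_L&1+\lambda z\nu U^{-1}A_L\end{pmatrix}
=\det(1+\lambda UA_L)\,\det(1+z\nu G_{\lambda,L}).
\label{finite}
\end{equation}
Here $G_{\lambda,L}$ is obtained by inserting $A_L,B_L$ in the definition
\begin{equation}
G_\lambda=U^{-1}\Theta,\qquad \Theta=\lambda A+BX,\qquad X=(1+\lambda UA)^{-1}UB .
\label{G}
\end{equation}
The inverse exists. Indeed, $A$ is compact and strictly decreases the norm of every nonconstant function, while $U$ is not constant.

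We take $L\to\infty$ in the manner of \cite{ks}. In $L^2(dp/2\pi)$ the kernel of $A$ is analytic. So is that of $B-\mathcal H$, where $\mathcal H$ has the kernel $i\cot\frac12(p-p')$. For analytic kernels, discretization commutes with products and with the inversion in (\ref{G}) up to $O(e^{-cL})$. It also commutes with multiplication by $\mathcal H$, because between the interlacing lattices $\mathcal H_Le^{inp}=\mathrm{sgn}(n)e^{inp}$ for $|n|<L$. The only remaining term is $\mathcal HU\mathcal H=\mathcal H[U,\mathcal H]+\mathcal H^2U$. Here $[U,\mathcal H]$ has an analytic kernel, and $\mathcal H^2$ is one minus the projector on constants, both before and after discretization. Thus $G_\lambda-1$ has an analytic kernel, and $G_{\lambda,L}-1$ is its discretization up to $O(e^{-cL})$. The factors $e^{\pm\eta}$ cause errors of the same order. After division by $\prod(1+z\nu)$, the expression (\ref{finite}) therefore tends to a product of Fredholm determinants for $z=\pm1$.

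The allowed parities are selected by combining $\lambda=\pm1$ and $z=\pm1$. The terms with $z=-1$ drop out of both the spectral sum and the partition function, since $\prod(1-\nu)/\prod(1+\nu)\to0$. The sum over $\lambda$ selects even $m$ for $\la\s\s\ra$ and odd $m$ for $\la\mu\mu\ra$. At $T=0$ the set $Q$ is empty. We arrive at the exact representation
\begin{equation}
W_\lambda(T)=W_\lambda(0)\,\det\left[1+\frac{\nu}{1+\nu}\,(G_\lambda-1)\right],\qquad
W_\lambda(0)=\xi\det(1+\lambda UA)\neq0 .
\label{rep}
\end{equation}
As a check, at $x=t=0$ one has $G_+=1$, and $\xi\det(1+A)=2$ is Jacobi's product formula for the complementary modulus.

The essential property of $G_\lambda$ is that it is unitary. For any $g$ put $y=Xg$. Then (\ref{G}) reads
\begin{equation}
\begin{pmatrix}U^{-1}y\\ \Theta g\end{pmatrix}=\begin{pmatrix}-\lambda A&B\\B&\lambda A\end{pmatrix}\begin{pmatrix}y\\g\end{pmatrix}.
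\label{unit}
\end{equation}
This matrix is self-adjoint and squares to one, so $\|\Theta g\|=\|g\|$. The same holds for $\Theta^\dagger$, which is $\Theta$ with $U$ replaced by $U^{-1}$. Restore $z$ by substituting $\nu\to z\nu$ in (\ref{rep}), and call the logarithm of the thermal determinant $F_\lambda(z)$. Since $\|z\nu G_\lambda\|\le|z|q$, the determinant has no zeros in the disc $|z|<e^{\beta M}$. In this disc
\begin{equation}
F_\lambda(z)=\sum_{N=1}^\infty\frac{(-1)^{N-1}}{N}\,a_N^\lambda z^N,\qquad
a_N^\lambda=\Tr\left[(\nu G_\lambda)^N-\nu^N\right],\qquad
|a^\lambda_N|\le Nq^{N}\|f(G_\lambda-1)\|_1 .
\label{series}
\end{equation}
Here $f=\nu/q\le1$, $\|\cdot\|_1$ is the trace norm, and the bound follows by replacing the factors $G_\lambda$ by 1 one at a time. The disc always contains $z=1$. \emph{Hence the virial expansions of $\ln(\la\s\s\ra\pm\la\mu\mu\ra)$ converge at every temperature and every nonzero separation.}

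We now evaluate the coefficients. Fix any $k_0,b_0>0$ and assume
\begin{equation}
k\ge k_0,\qquad \beta M\ge b_0,\qquad r\equiv M(|t|+|x|/J)\ge1 .
\label{range}
\end{equation}
From here on the constants $C,c>0$ depend only on $k_0$ and $b_0$. In particular they are uniform as $h\to J$ and as $T\to0$. Put $\Lambda=\ln(2+\beta M+r)$, and write $Y\simeq Y'$ if $\|Y-Y'\|_1\le C\Lambda$.

We have $\ell\ge c$ and $\partial_\theta=\gamma(\epsilon/J)\partial_p$, with $1\le\gamma=2K'/\pi\le C$. The local frequency of $U$ is
\[
\omega=-iU'/U=\gamma\,(x\epsilon/J-th\sin p),\qquad \omega\,d\theta=(x-vt)\,dp,
\]
where primes on functions now denote $\partial_\theta$. Three elementary facts will be used.

(i) Since $h|\sin p|\le\epsilon$, we have $|\epsilon'|,|\epsilon''|\le C\epsilon$ and $|\omega|,|\omega'|,|\omega''|\le Cr\epsilon/M$.

(ii) Since $\epsilon\ge c(M+J|p|)$, we have $\epsilon\ge cMe^{c|\theta|}$. So $f$, multiplied by any fixed powers of $\epsilon/M$ and of $w=1+|\theta|$, is uniformly bounded and integrable.

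(iii) The zeros of $\omega'$ satisfy $x^2\sin^2p=t^2\epsilon^2\cos^2p$, a polynomial equation of degree at most three in $\cos p$. So $\omega$ has at most six intervals of monotonicity.

The first step is to control $X$. Its norm need not be uniformly bounded, but
\begin{equation}
\|w^{-1}X\|\le C .
\label{X}
\end{equation}
To see this, note that (\ref{unit}) and its inverse give $BX=\Theta-\lambda A$ and $BU^{-1}X=1-\lambda A\Theta$. Both have norm at most 2. If $\zeta$ has zero mean, then $\|B^{-1}\zeta\|\le C\|w\zeta\|$. This follows from $|\coth\pi s|\le1+1/(\pi|s|)$ and Hardy's inequality for the primitive of $\zeta$ that vanishes at $\pm\ell/2$. For such $\zeta$ we therefore have
\[
\|X^\dagger\zeta\|+\|X^\dagger U\zeta\|\le C\|w\zeta\|.
\]
Fix an interval $I=[0,\theta_1]$ with $\theta_1<\ell/2$ for all admissible $k$. Let $\zeta_0$ equal $U^{-1}$ minus its mean on $I$, and zero elsewhere. Then $\int U\zeta_0=\theta_1\delta$, where $\delta=1-|\mathrm{mean}_I\,U|^2$. An arbitrary $\zeta$ is the sum of $U\zeta_0\int\zeta/(\theta_1\delta)$ and a function of zero mean, and $|\int\zeta|\le C\|w\zeta\|$. This proves (\ref{X}) with the constant $C/\delta$.

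It remains to check that $\delta\ge c$. On $I$ the phase of $U$ is a combination of $\epsilon/M$ and $Jp/M$, with coefficients $-Mt$ and $Mx/J$. These two functions are analytic and linearly independent modulo constants. They form a compact family in $C^2(I)$ once their limits at $k=1$, $\cosh\theta$ and $\sinh\theta$, are included. Thus $\delta\geq c$ for bounded $r\ge1$. As $r\to\infty$, integration by parts away from the finitely many stationary points gives $\delta\to1$.

The second step concerns the projector $P$ on $\hat s\ge0$ and its complement $\bar P=1-P$. Let $\chi_\pm$ be fixed smooth nonnegative functions of $\omega$ with $\chi_++\chi_-=1$ and with $\chi_\pm$ supported where $\pm\omega\ge-1$. We claim that
\begin{equation}
Pf\chi_-U\bar P\simeq0,\qquad \bar Pf\chi_+UP\simeq0,\qquad [f\chi_\pm,P]\simeq0 .
\label{hankel}
\end{equation}
We use the dyadic decomposition of Peller \cite{peller}. Let $b=f\chi_-$, $g=bU$ and $g_j=\psi(\hat s/2^j)g$, where $\psi$ is smooth, is supported in $[\frac12,2]$, and satisfies $\sum_{j\in\mathbb Z}\psi(s/2^j)=1$ for $s>0$. The operator $Pg_j\bar P$ involves at most $2^j\ell/\pi$ Fourier modes on each side. Writing it as an integral over $\theta$ of rank one operators gives
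\[
\|Pg\bar P\|_1\le C\sum_j2^j\|g_j\|_{L^1}.
\]
The terms with $j\le2$ sum to at most $C$, because $\|g_j\|_{L^1}\le C\|g\|_{L^1}$. By (i) and (ii), $\|g_j\|_{L^1}\le C4^{-j}\|g''\|_{L^1}\le C4^{-j}(\beta M+r)^2$. So the terms with $2^j>(\beta M+r)^2$ also sum to at most $C$.

For the remaining $O(\Lambda)$ values of $j$ we integrate by parts:
\[
\int ge^{-is\theta}d\theta=-i\int\left[\frac{b'}{s-\omega}+\frac{b\,\omega'}{(s-\omega)^2}\right]Ue^{-is\theta}d\theta .
\]
On the supports involved, $s-\omega\ge c(2^j+|\omega|)$. Hence, at fixed $\omega$, the multiplier $\psi(s/2^j)(s-\omega)^{-n}$ with $n=1,2$ has a convolution kernel of $L^1$ norm at most $C(2^j+|\omega|)^{-n}$. By (iii) and the monotonicity of $f$ in $|\theta|$,
\[
\|g_j\|_{L^1}\le C\int\left[\frac{|b'|}{2^j}+\frac{|\omega'|}{(2^j+|\omega|)^2}\right]d\theta\le C2^{-j}.
\]
Each such $j$ contributes at most $C$, which proves the first relation in (\ref{hankel}). The second is its mirror image. The third follows from the same argument with $g=f\chi_\pm$, putting $\omega=0$ in the integration by parts.

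The third step replaces $G_\lambda$ by a product of two reflections, $G_0=U^{-1}SUS$ with $S=P-\bar P$. From $X=UB-\lambda UAX$ we get
\begin{equation}
G_\lambda=U^{-1}BUB+\lambda U^{-1}A-\lambda U^{-1}BUAX .
\label{split}
\end{equation}
Cut the $\theta$ circle and the $s$ axis into cells of length of order one \cite{simon}. A cell projector in $\theta$ times a cell projector in $\hat s$ has trace norm at most $C$, as one sees by expanding $e^{is\theta}$ in a Taylor series. Summing over cells gives $\|fA\|_1+\|f(B-S)\|_1\le C$. Between two $\theta$ cells at distance $d$, the block of $B$ has norm at most $Ce^{-d/2}$. The block of $A$ obeys the same bound in trace norm, since its kernel is smooth. By (ii) this gives $\|fBUAw\|_1\le C$.

Together with (\ref{X}), these bounds show that $f$ times either of the last two terms of (\ref{split}) has trace norm at most $C$. In the first term write $BUB-SUS=(B-S)UB+SU(B-S)$ and use $[f,S]\simeq0$. The outcome is
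\begin{equation}
f(G_\lambda-G_0)\simeq0,\qquad \|f(G_+-G_-)\|_1\le C .
\label{compare}
\end{equation}

The last step is algebraic. Put $P_U=U^{-1}PU$, $\bar P_U=1-P_U$, $D=P_U-P$ and $\chi=\chi_+-\chi_-$. Since $G_0=1-2(P_U\bar P+\bar P_UP)$ and $D=P_U\bar P-\bar P_UP$, we have the identity
\[
G_0=1-2\chi D-4(\chi_-P_U\bar P+\chi_+\bar P_UP).
\]
By (\ref{hankel}), $fG_0\simeq f-2f\chi D$, and also $[f,G_0]\simeq0$ and $[f\chi,D]\simeq0$. Taking adjoints gives $fG_0^\dagger\simeq fG_0$, and therefore $fG_0^2\simeq f$.

Now consider $q^{-N}a_N^\lambda=\Tr[(fG_\lambda)^N-f^N]$. We replace $G_\lambda$ by $G_0$, move all factors $f$ to the left, and remove the factors $G_0$ in pairs. This takes $O(N^2)$ operations, each costing at most $C\Lambda$. For even $N$ nothing is left. For odd $N$ we are left with $-2\Tr f^N\chi D$, up to $C\Lambda$. The kernel of $D$ is smooth and equals $\omega/2\pi$ on the diagonal. Moreover $\chi\omega=|\omega|$ except where $|\omega|\le1$, and that region contributes at most $C$. Thus, throughout the range (\ref{range}) and for every $N\ge1$,
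\begin{equation}
\left|\,a_N^\lambda+\left[1-(-1)^N\right]\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,|x-vt|\,e^{-N\beta\epsilon}\right|\le CN^2q^N\Lambda .
\label{coef}
\end{equation}
Even orders have no term linear in $x,t$, and all odd orders have one. Its $N$-th root tends to $q$, so no bound of the form $Cr\,\tilde q^{\,N}$ with $\tilde q<q$ can hold at all separations. In this sense the disc $|z|<e^{\beta M}$ is optimal.

Put $\bar F=\frac12(F_++F_-)$ and $\Delta=\frac12(F_+-F_-)$ at $z=1$. Summing (\ref{coef}), and using the second bound in (\ref{compare}) for $\Delta$, we obtain the final formulas
\begin{gather}
\begin{pmatrix}\la\s\s\ra_T\\ \la\mu\mu\ra_T\end{pmatrix}
=e^{\bar F}\begin{pmatrix}\cosh\Delta&\sinh\Delta\\ \sinh\Delta&\cosh\Delta\end{pmatrix}
\begin{pmatrix}\la\s\s\ra_0\\ \la\mu\mu\ra_0\end{pmatrix},\label{main}\\
|\bar F+\Gamma|\le Cq\Lambda,\qquad|\Delta|\le Cq,\qquad
\Gamma=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,|x-vt|\,\ln\coth\frac{\beta\epsilon}2 .\label{bounds}
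\end{gather}
These are inequalities at finite $x$ and $t$, valid inside, outside and on the light cone. They imply that $e^{\Gamma}\la\s\s\ra_T$ and $e^{\Gamma}\la\mu\mu\ra_T$ differ from their $T=0$ values by at most
\[
(e^{Cq\Lambda}-1)\left(|\la\s\s\ra_0|+|\la\mu\mu\ra_0|\right).
\]
Since $\Gamma$ differs from its first order by $O(rq^3)$, this proves the Sachdev--Young formula with an explicit error. The error is small as long as $q\Lambda\ll1$ and $rq^3\ll1$, far beyond the relaxation time $\sim\beta/q$. The factorization of $\la\mu\mu\ra_T$ proposed in \cite{rt} amounts to setting $\Delta=0$.

At fixed $h/J$ and $T$, the virial series of $\ln\la\s\s\ra$ itself also converges, once the separation is large enough. Let $r\to\infty$, passing to a subsequence on which $\omega/r$ converges. Integration by parts away from the zeros of the limit shows that $U\to0$ weakly and that $B_U=U^{-1}BU$ tends strongly to the sign of this limit. Since $A$ is of trace class, $A^{1/2}UA^{1/2}\to0$ in trace norm. Hence $\la\s\s\ra_0\to\xi$ and $\la\mu\mu\ra_0\to0$. Also, by (\ref{split}),
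\[
G_\lambda=B_UB+\lambda\,(U^{-1}A-B_UAUB)+o(1)
\]
in trace norm. Only products with an odd number of factors $A$ survive in $a_N^+-a_N^-$, and each $A$ has one adjacent factor $U^{\pm1}$ not absorbed in a $B_U$.

Approximate $A$ by a finite rank operator and cut the trace at the factors $A$. At least one segment contains exactly one unabsorbed factor. It has the form $UY$ or $YU^{-1}$, where $Y$ and $Y^\dagger$ converge strongly, so its matrix elements tend to zero. Thus $a_N^+-a_N^-\to0$ for every $N$. By (\ref{compare}), $|a_N^+-a_N^-|\le CNq^N$, so $\Delta(z)\to0$ uniformly on each disc $|z|\le z_0$ with $1<z_0<e^{\beta M}$. By (\ref{main}), $\la\s\s\ra$ eventually has no zeros in this disc. This proves the claim, and gives $\ln\la\s\s\ra_T=\ln\xi-\Gamma+O(q\Lambda)+o(1)$.

We turn to the field theory. Let $J\to\infty$ at fixed $M,T,t$, with $x/J$ tending to a limit that we again call $x$, and assume $|x|\ne|t|$. Then $\ell\to\infty$, and on compact sets $\epsilon\to M\cosh\theta$ and $Jp\to M\sinh\theta$. By (\ref{split}),
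\[
f(G_\lambda-1)=U^{-1}\left(\lambda fA+f[B,U]B\right)-fA^2-\lambda U^{-1}(fBUAw)(w^{-1}X).
\]
The operators $fA$, $f[B,U]$ and $fBUAw$ converge in trace norm to their counterparts on $L^2(\mathbb R)$. Indeed, they converge cell by cell, and (i), (ii) and the bounds on blocks make the tails uniformly small. The operators $A,B,U^{\pm1}$ converge strongly. The proof of (\ref{X}) keeps $w^{-1}X$ bounded at any fixed nonzero separation. So every weak limit point $y\in wL^2$ of $Xg$ solves $y=U(Bg-\lambda Ay)$.

Off the light cone $|\omega|$ grows like $e^{|\theta|}$, and one integration by parts bounds the kernel of $AUA$ by a multiple of $e^{-(|\theta|+|\theta'|)/4}$. Therefore $Ay=AUBg-\lambda AUAy$ lies in $L^2$, and so does $y$. The same bound makes $(UA)^2$ compact. On the line $A$ strictly decreases the norm of every nonzero vector, so $1+\lambda UA$ is invertible and $y$ is unique. Thus $w^{-1}X$ converges weakly. In the traces that make up $a_N^\lambda$ it always stands, cyclically, between factors that converge in trace norm. Each $a_N^\lambda$ therefore converges, and the bound in (\ref{series}) allows us to sum over $N$.

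Consequently the scaling limit of $W_\lambda(T)/W_\lambda(0)$ exists for time-like as well as space-like separations. It is the determinant in (\ref{rep}), with $G_\lambda$ defined by (\ref{G}) on $L^2(\mathbb R,d\theta)$ and
\begin{equation}
U=e^{iM(x\sinh\theta-t\cosh\theta)},\qquad \nu=e^{-\beta M\cosh\theta}.
\end{equation}
All integrals run over real rapidities, and no analytic continuation is needed. The series (\ref{series}) converges at every $T$. The bounds (\ref{coef}) and (\ref{bounds}) hold for $M(|x|+|t|)\ge1$, arbitrarily close to the light cone, with $p$ integrated over the whole line. At $x=0$ we have
\begin{equation}
\frac{\Gamma}{|t|}=\frac{2T}{\pi}\sum_{N\ \rm odd}\frac{q^N}{N^2}=\frac{2T}{\pi}\left(q+\frac{q^3}{9}+\dots\right).
\end{equation}
This confirms the exponent of \cite{gfe,bft}. The rate $(2T/\pi)\,q/(1+q)$ obtained in \cite{rt} is correct in the first order but not in the second, so the higher cumulants neglected there must contain terms linear in $t$.

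Fredholm determinants for these correlation functions have a long history, both in the continuum \cite{llss,doyon,ck} and on the lattice \cite{kp}. It is also known that, for space-like separations in the field theory, $\la\s\s\ra\pm\la\mu\mu\ra$ is a single determinant \cite{doyon,ck}. The new feature of (\ref{rep}) is that dividing by the vacuum value leaves a unitary operator which does not depend on $T$. This puts the thermal factor in the form of the Levitov--Lesovik counting formula \cite{ll}, although the spin creates particles from the vacuum. It is the reason why elementary norm estimates control the whole series.

We close with the limits of these results. The logarithmic remainder has been bounded but not evaluated, so we do not obtain the power of $t$ or the amplitude in front of $e^{-\Gamma}$. For related kernels such data have been studied along fixed rays by Riemann--Hilbert and effective formfactor methods \cite{rh}. Our error bound for $\la\mu\mu\ra$ is not a relative one. Outside the light cone $\la\mu\mu\ra_0$ is exponentially small, and the term $\la\s\s\ra_0\sinh\Delta$ in (\ref{main}) may dominate, which is consistent with the anomalous correlation lengths found in \cite{ck,bft}. Finally, for $\la\s\s\ra$ alone we have excluded zeros in $z$ only at large separations on the lattice.

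\begin{thebibliography}{99}
\bibitem{akt} B. L. Altshuler, R. M. Konik and A. M. Tsvelik, Nucl. Phys. B {\bf 739}, 311 (2006).
\bibitem{sy} S. Sachdev and A. P. Young, Phys. Rev. Lett. {\bf 78}, 2220 (1997).
\bibitem{rt} S. A. Reyes and A. M. Tsvelik, Phys. Rev. B {\bf 73}, 220405 (2006).
\bibitem{ek} F. H. L. Essler and R. M. Konik, J. Stat. Mech. (2009) P09018; B. Pozsgay and G. Tak\'acs, J. Stat. Mech. (2010) P11012.
\bibitem{gfe} E. Granet, M. Fagotti and F. H. L. Essler, SciPost Phys. {\bf 9}, 033 (2020).
\bibitem{bft} I. Cs\'ep\'anyi, G. Del Vecchio Del Vecchio, B. Doyon and M. Kormos, arXiv:2602.00794.
\bibitem{doyon} B. Doyon, SIGMA {\bf 3}, 011 (2007). For an approach through integral equations see B. Doyon and A. Gamsa, arXiv:0711.4619.
\bibitem{ck} I. Cs\'ep\'anyi and M. Kormos, SciPost Phys. {\bf 17}, 162 (2024).
\bibitem{ff} A. I. Bugrij and O. Lisovyy, arXiv:0708.3625; G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura and Yu. Tykhyy, arXiv:0711.0457 and arXiv:0904.2265; N. Iorgov, V. Shadura and Yu. Tykhyy, arXiv:1011.2603. We use the form quoted in \cite{gfe}, rescaled to our Hamiltonian.
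\bibitem{il} N. Iorgov and O. Lisovyy, arXiv:1012.2856.
\bibitem{frob} G. Frobenius, J. Reine Angew. Math. {\bf 93}, 53 (1882).
\bibitem{ks} V. E. Korepin and N. A. Slavnov, Commun. Math. Phys. {\bf 129}, 103 (1990); F. Colomo, A. G. Izergin, V. E. Korepin and V. Tognetti, Phys. Lett. A {\bf 169}, 243 (1992).
\bibitem{peller} V. V. Peller, {\it Hankel Operators and Their Applications} (Springer, 2003).
\bibitem{simon} This device is due to Birman and Solomyak; see B. Simon, {\it Trace Ideals and Their Applications} (AMS, 2005), Ch.~4.
\bibitem{llss} A. LeClair, F. Lesage, S. Sachdev and H. Saleur, Nucl. Phys. B {\bf 482}, 579 (1996).
\bibitem{kp} V. S. Kapitonov and A. G. Pronko, J. Math. Sci. {\bf 115}, 2009 (2003); see also E. Granet, H. Dreyer and F. H. L. Essler, SciPost Phys. {\bf 12}, 019 (2022).
\bibitem{ll} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{rh} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Phys. Rev. Lett. {\bf 70}, 1704 (1993); N. Hout, K. Miyahara, D. Newland and M. Yattselev, arXiv:2606.24830; F. G\"ohmann, K. K. Kozlowski and M. D. Minin, arXiv:2608.16727; O. Gamayun, arXiv:2610.18750.
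\end{thebibliography}
\end{document}
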